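\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\capt}{\operatorname{capt}}
\newcommand{\thc}{\operatorname{th}_c}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Capture time of dismantlable graphs and cop throttling}

\bigskip

\begin{footnotesize}
\noindent{\bf Abstract.}
We prove that $k$ cops catch the robber on any cop-win graph with $n$ vertices in $O(n/k)$ rounds, for every $k\le n$. It follows that the cop throttling number of a cop-win graph is $O(\sqrt n)$. Both bounds are optimal up to a constant factor. They were known for chordal graphs, and they fail for general graphs. \\
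The cops advance along a dismantling order, many vertices at a time. The same strategy shows that a sequence of folds lowers the throttling number of any connected $n$--vertex graph by at most $O(\sqrt n)$.
\end{footnotesize}

\section{Introduction}
\label{intro}

Nowakowski--Winkler \cite{NW} and Quilliot \cite{Q} characterized the finite graphs on which one cop catches a robber, the {\it cop-win graphs}. They are exactly the dismantlable graphs: those which can be reduced to one vertex by deleting dominated vertices. The class contains the connected chordal graphs, and every graph is an induced subgraph of a cop-win graph. The time needed by one cop is well understood. By the results of Bonato--Golovach--Hahn--Kratochv\'{\i}l \cite{BGHK} and Gaven\v ciak \cite{Ga}, it is at most $n-4$ on a cop-win graph with $n\ge 7$ vertices, and this is sharp.

Much less is known about the time saved by additional cops. The number $\capt_k(G)$ of rounds that $k$ cops need on a graph $G$ was studied by Bonato--P\'erez-Gim\'enez--Pra{\l}at--Reiniger \cite{BPPR}, who determined it for trees. Breen et al.\ \cite{Br} introduced the {\it cop throttling number}
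$$\thc(G)=\min_k\,\bigl(k+\capt_k(G)\bigr)$$
and asked whether $\thc(G)=O(\sqrt n)$ for all connected graphs of order $n$. They verified this in several cases, including trees and one family of cop-win graphs of maximum capture time. Bonato et al.\ \cite{Bo} showed that the general answer is negative: some connected graphs have throttling number $\Omega(n^{2/3})$. Their examples are built from graphs of large cop number. In the positive direction, they proved that $\capt_k$ equals the $k$--radius for connected chordal graphs, which gives the bounds $O(n/k)$ and $O(\sqrt n)$ for that class. To our knowledge, the question has remained open for cop-win graphs.

In this paper we settle this case. We now state the results; the definitions are recalled in Section \ref{prelim}. The first one says that the worst-case capture time of cop-win graphs drops in proportion to the number of cops.

\medskip\noindent
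{\bf Theorem A.} {\it There is an absolute constant $C$ such that $\capt_k(G)\le Cn/k$ for every cop-win graph $G$ with $n$ vertices and every $1\le k\le n$.}
\medskip

Taking $k$ close to $\sqrt n$ answers the question of \cite{Br} for cop-win graphs.

\medskip\noindent
{\bf Theorem B.} {\it The largest cop throttling number of a cop-win graph with $n$ vertices is $\Theta(\sqrt n)$.}
\medskip

In Section \ref{main} we deduce both theorems from a statement about arbitrary connected graphs. A {\it fold} deletes a vertex $v$ all of whose neighbors lie in the closed neighborhood of another vertex $u$. We do not require $u$ and $v$ to be adjacent.

\medskip\noindent
{\bf Theorem C.} {\it There is an absolute constant $C$ with the following property. If a connected graph $G$ with $n$ vertices can be reduced to a graph $H$ by a sequence of folds, then
$$\capt_{\ell+k}(G)\le \capt_\ell(H)+Cn/k$$
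for all $\ell\ge1$ and $1\le k\le n$. In particular, $\thc(G)\le\thc(H)+O(\sqrt n)$.}
\medskip

Theorems A and B apply to several classes of metric graph theory which are known to be dismantlable: bridged graphs \cite{AnFa}, weakly bridged graphs \cite{ChOs}, and Helly graphs \cite{BaPe}.

The proof for chordal graphs in \cite{Bo} covers the graph by retracts and gives each retract to one cop. In our strategy the cops work together. Its starting point is the classical technique of following the image of the robber under a retraction; cf.\ \cite{AiFr,NW,Q}. A dismantling order provides a chain of such images, called shadows, and one cop climbs this chain one step per round. We have to climb it at an average rate proportional to $k$.

There are three ingredients. In Section \ref{fences} we show that $O(m/\tau)$ cops, spread over a set of $m$ vertices, confine a shadow moving in this set to a ball of radius $3\tau$. Surrounding the robber by means of Hall's theorem is a familiar idea from the work on Meyniel's conjecture \cite{FKL,LuPe,ScSu}, and spreading cops along a tree is used for throttling in \cite{Br,Ge}. Here the cops are matched to a minimum cut, and Menger's theorem supplies Hall's condition. In Section \ref{footholds} we show that once a shadow is confined, the cops can quickly catch a shadow close to it, however long the chain below may be. After that, only the vertices near the confining ball matter. In Section \ref{recursion} we choose the scale and the moment of confinement so that these vertices are at most three quarters of the current portion of the dismantling order. This gives a recursion whose costs, both in cops and in time, form geometric series.

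\section{Preliminaries}
\label{prelim}

\subsection{Graphs and the game}
All graphs $G=(V,E)$ on which the game is played are finite, simple, and connected. We write $d$ for the distance in $G$, and $B(x,r)=\{y\in V: d(x,y)\le r\}$ for real $r\ge0$. The subgraph induced by $Y\subseteq V$ is $G[Y]$. Intervals such as $(i,j]$ consist of integers, and $1$ counts as a power of two. We use the theorems of Menger and Hall as stated in \cite{Di}. In particular, an {\it $A$--$Z$ path} meets $A$ only in its first vertex and $Z$ only in its last vertex.

The cops choose their initial vertices, and then the robber chooses his. Several cops may share a vertex. In each {\it round}, every cop moves to a neighbor or stays, and then the robber does the same. The robber is caught when he shares a vertex with a cop. The {\it $k$--capture time} $\capt_k(G)$ is the least number of rounds within which $k$ cops can force this, and is infinite if they cannot. By a {\it moment} we mean the beginning of a round.

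\subsection{Folds and dismantlability}
Let $u\ne v$ be vertices such that every neighbor of $v$ belongs to $B(u,1)$. The map which sends $v$ to $u$ and fixes the other vertices does not increase distances. We call it a {\it fold} of $G$ onto $G-v$. If $u$ and $v$ are adjacent, then $v$ is {\it dominated} by $u$. A graph is {\it dismantlable} if it can be reduced to one vertex by folds of dominated vertices. By \cite{NW,Q}, a graph is cop-win if and only if it is dismantlable.

From now on we fix a sequence of folds reducing $G$ to $H$. We name the vertices $1,\ldots,n$ so that they are deleted in the order $n,n-1,\ldots,n_0+1$. The integers in $[n_0,n]$ are called {\it levels}. For a level $j$, put $V_j=\{1,\ldots,j\}$ and let $r_j\colon V\to V_j$ be the composition of the first $n-j$ folds. Thus $H=G[V_{n_0}]$. The map $r_j$ fixes $V_j$ and does not increase distances, and $r_i\circ r_j=r_i$ for $i\le j$. For $j>n_0$ the vertex $j$ has a neighbor in $V_j$, so $d(j,r_{j-1}(j))\le2$. If $v\in V_j$, then $d(v,r_j(x))\le d(v,x)$, whence
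\begin{equation}\label{move}
d(x,r_j(x))\le 2d(x,v)\qquad\text{for all } x\in V,\ v\in V_j.
\end{equation}

\subsection{Shadows}
Let $R$ be the current position of the robber. His {\it shadow} at level $j$ is $R_j=r_j(R)$. Each shadow moves by at most one edge per round, and
\begin{equation}\label{mono}
d(v,R_i)\le d(v,R_j)\qquad\text{for all levels } i\le j \text{ and all } v\in V_i.
\end{equation}
A cop {\it holds level $j$} at a given moment if he is at distance at most $1$ from $R_j$. He can then keep holding it by moving onto $R_j$ in every round. We will use the following facts without further comment.
\begin{itemize}
\item A cop who holds level $n$ catches the robber in the current round.
\item If a cop holds level $i\le j$ and $R_j\in V_i$, then $R_j=R_i$, so he holds level $j$.
\item A cop who meets the shadow $R_j$ during a round holds level $j$ at the next moment.
\end{itemize}
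In our strategies one cop, the {\it holder}, always follows a shadow. This role is passed only to a cop who holds the same or a higher level.

Several statements below assume a {\it restriction} on the shadows. This means that the restriction is satisfied at every moment for as long as the strategy is being followed. In applications it will be enforced by other cops, and the strategy is abandoned as soon as it is no longer needed. We begin with a slow way of climbing.

\begin{lemma}[Two cops]
\label{two}
Let $i\le j$ be levels and $U\subseteq(i,j]$. Assume the restriction $R_h\in U\cup V_i$ for all $h\in[i,j]$. If one cop holds level $i$ and a second cop is at distance $e$ from $R_i$, then within $e+4|U|$ rounds one of them holds level $j$.
\end{lemma}

\begin{proof}
Write $U=\{u_1<\cdots<u_m\}$ and $u_0=i$. The restriction gives $R_j=R_{u_m}$ and $R_{u_l-1}=R_{u_{l-1}}$. Hence $d(R_{u_l},R_{u_{l-1}})\le2$. While level $u_{l-1}$ is held and level $u_l$ is not, we have $R_{u_l}=u_l$. During this time the cop who is not the holder walks towards $u_l$. Suppose that this lasts $n_l$ rounds, and let $e_l$ be the distance from the non-holder to $R_{u_l}$ when it ends. Put $e_0=e$.

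If the holder stays the same, then $e_l\le e_{l-1}+2-n_l+1$. If the roles are exchanged, then $n_l\le e_{l-1}+1$ and $e_l\le3$. In both cases $n_l+e_l\le e_{l-1}+4$, and it remains to sum over $l$.
\end{proof}

\section{Nets and fences}
\label{fences}

Let $Y\subseteq V$ and let $\tau\ge1$ be an integer. Call a component of $G[Y]$ {\it large} if it has at least $\tau$ vertices. A {\it $\tau$--net} of $Y$ is a list of at most $3|Y|/\tau$ vertices of $Y$, called {\it posts}, together with an assignment of each vertex of each large component to a post. We require that each post receives at most $\tau$ vertices, and that each of them is joined to the post by a path of length less than $\tau$ in $G[Y]$. Repeated entries of the list count as different posts. In a $1$--net, every vertex of $Y$ is a post.

\begin{lemma}[Existence of nets]
Every set $Y\subseteq V$ has a $\tau$--net.
\end{lemma}

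\begin{proof}
A component with $N\ge\tau$ vertices is covered by a walk with $2N-1$ terms, which goes around a spanning tree. Cut this walk into at most $\lceil 2N/\tau\rceil\le3N/\tau$ blocks of at most $\tau$ consecutive terms. Take the first term of each block as a post, and assign each vertex to the post of one block containing it.
\end{proof}

\begin{lemma}[Fence]
\label{fence}
Suppose that a cop stands on each post of a $\tau$--net of $Y$, at a moment when a shadow is at $c\in Y$. These cops can move inside $Y$ so that the shadow remains at distance less than $3\tau$ from $c$ for as long as it stays in $Y$ and meets none of them.
\end{lemma}

\begin{proof}
Let $K$ be the component of $G[Y]$ containing $c$. If $K$ is not large, there is nothing to do. Otherwise put
$$A=\{y\in K: d(c,y)=2\tau\},\qquad Z=\{y\in K: d(c,y)=3\tau\}.$$
By Menger's theorem, there are a set $S$ meeting every $A$--$Z$ path in $K$ and pairwise disjoint $A$--$Z$ paths $P_s$, $s\in S$, with $s\in P_s$. Each $P_s$ has more than $\tau$ vertices, all at distance at least $2\tau$ from $c$. Choose a subpath $Q_s$ of $P_s$ which contains $s$ and has exactly $\tau$ vertices.

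Say that a post {\it serves} $s$ if some vertex of $Q_s$ is assigned to it. For $S'\subseteq S$, the paths $Q_s$ with $s\in S'$ contain $\tau|S'|$ vertices, so at least $|S'|$ posts serve elements of $S'$. By Hall's theorem, we can choose distinct posts serving the elements of $S$. The cop on the post chosen for $s$ reaches $s$ inside $K$ in at most $2\tau-2$ rounds, and stays there.

The shadow needs at least $2\tau$ rounds to reach any vertex of $S$. If it travels inside $Y$ from $c$ to $Z$, its trajectory contains an $A$--$Z$ path. It therefore visits $S$ and meets a cop.
\end{proof}

We will mostly use this lemma in the following form.

\begin{corollary}[Fencing a shadow]
\label{fencing}
Let $t\le j$ be levels and $W\subseteq(t,j]$. Assume the restriction $R_j\in W\cup V_t$, and that the holder always holds a level in $[t,j]$. Suppose that cops occupy the posts of a $\tau$--net of $Y$ at a moment when $R_j=c$, and that $W\cap B(c,3\tau)\subseteq Y$. Then they can move inside $Y$ so that $R_j\in B(c,3\tau)$ up to and including the first moment at which one of them, or the holder, holds level $j$. If $\tau=1$, then level $j$ is held at once.
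\end{corollary}

\begin{proof}
While level $j$ is not held, $R_j\notin V_t$ and so $R_j\in W$. Thus the shadow cannot leave $Y$ while it is in $B(c,3\tau)$. By Lemma \ref{fence}, it stays at distance less than $3\tau$ from $c$, and one further move keeps it in $B(c,3\tau)$. If $\tau=1$, then every vertex of $Y$ is occupied.
\end{proof}

In this situation we say that the cops {\it fence} $R_j$ into $B(c,3\tau)$.

\section{Footholds}
\label{footholds}

When $R_j$ is fenced, the shadow followed by the holder may still be very far from $R_j$. The next lemma removes this difficulty.

\begin{lemma}[Foothold]
\label{foothold}
Let $t\le j$ be levels, $W\subseteq(t,j]$, and $c\in V$. Let $b\ge1$ be an integer and $\rho\ge2$ a power of two such that $|W\cap B(c,24\rho)|\le b\rho$. Assume the restriction
$$R_j\in B(c,3\rho),\qquad R_h\in W\cup V_t\quad\text{for all }h\in[t,j].$$
Suppose that one cop holds level $t$ and $12b$ other cops stand at $c$. Then within $96\rho$ rounds one of these cops holds a level $h\in[t,j]$ such that, under the restriction,
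$$R_g\in B(c,45\rho)\qquad\text{for all } g\in[h,j].$$
\end{lemma}

\begin{proof}
It suffices to hold a level $h\in[t,j]$ for which $V_h$ contains a vertex $v\in B(c,21\rho)$. Indeed, \eqref{mono} then gives $d(v,R_g)\le d(v,R_j)\le24\rho$ for all $g\in[h,j]$.

Divide the $12b$ cops into two teams of size $6b$. We maintain a level $h$, a {\it center} $x$, and a power of two $\tau\ge2$ such that
\begin{equation}\label{inv}
R_h\in B(x,3\tau).
\end{equation}
Initially $(h,x,\tau)=(j,c,\rho)$, and \eqref{inv} is part of the restriction. Later it will follow from a fence kept by one team, while the other team is idle. We stop as soon as one of our cops holds the current level $h$ or the level of the fenced shadow. Until then, put
$$Y=W\cap(t,h]\cap B(x,6\tau)$$
and perform one of two steps.

\medskip\noindent
{\it Descent: $|Y|>b\tau$.}
Let $h'=\min Y$ and $x'=r_{h'}(x)$, and replace $(h,x,\tau)$ by $(h',x',\tau)$. This takes no time. Condition \eqref{inv} is preserved because $R_{h'}=r_{h'}(R_h)$. By \eqref{move}, $d(x,x')\le12\tau$. The set $Y\setminus\{h'\}$ has at least $b\tau$ elements, none of which belongs to any later set $Y$.

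\medskip\noindent
{\it Halving: $|Y|\le b\tau$.}
The idle team walks to the posts of a $(\tau/2)$--net of $Y$. There are at most $6b$ posts, and any surplus cops walk to $x$. When they have arrived, let $x'$ be the position of $R_h$. Then $d(x,x')\le3\tau$, so $B(x',3\tau/2)\subseteq B(x,6\tau)$. By Corollary \ref{fencing}, this team fences $R_h$ into $B(x',3\tau/2)$. If $\tau=2$, then level $h$ is held and we stop. Otherwise the other team becomes idle, and we replace $(h,x,\tau)$ by $(h,x',\tau/2)$.

\medskip
Each step decreases $h$ or $\tau$, so the process stops.

\medskip\noindent
{\bf Claim:} {\it The sum of the distances between consecutive centers is at most $18\rho$.}

\medskip\noindent
{\bf Proof of Claim:}
We use induction on the number of steps. By the induction hypothesis, all sets $Y$ used so far lie in $B(c,24\rho)$. Hence the values of $b\tau$ at the descents sum to at most $b\rho$, and the descents contribute at most $12\rho$. The halvings contribute at most $3(\rho+\rho/2+\cdots)=6\rho$. This proves the claim.

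\medskip
When we stop, the shadow at the level which is held lies in one of the balls $B(x,3\tau)$, and hence in $B(c,21\rho)$. Its position is the required vertex $v$.

It remains to count the rounds. Before a halving with parameters $(h,x,\tau)$, the idle team is in $B(x'',24\tau)$, where $x''$ is the center at the start of its previous halving, or $x''=c$ if there was none. Its walk therefore takes at most $30\tau+d(x'',x)$ rounds. The terms $30\tau$ sum to at most $60\rho$. By the claim, the terms $d(x'',x)$ sum to at most $18\rho$ for each team. The total is at most $96\rho$.
\end{proof}

\section{Climbing with many cops}
\label{recursion}

This section contains the main step of the proof. We fix the constants
$$L=1080,\qquad \Lambda=32L,\qquad T=11000L.$$

\begin{proposition}[Fast climbing]
\label{climb}
Let $b\ge1$ be an integer, $s\ge1$ a real number, $i\le j$ levels, and $o\in V$. Let $U\subseteq(i,j]\cap B(o,54s)$ satisfy $|U|\le bs$. Assume the restriction
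$$R_h\in(U\cup V_i)\cap B(o,54s)\qquad\text{for all }h\in[i,j].$$
Suppose that one cop holds level $i$ and $100b$ other cops stand at $o$. Then within $Ts$ rounds one of these cops holds level $j$, and all of them stay in $B(o,\Lambda s)$ while they follow the strategy.
\end{proposition}

We argue by induction on $b$, and first dispose of the easy cases. If $U$ is empty, then level $j$ is already held. If $b\le14$, then Lemma \ref{two} gives the result in at most $110s$ rounds. If $s<20$, then the cops occupy all of $U$ within $54s$ rounds, after which level $j$ is held. In each case the assertion about positions follows from the bound on time.

For the rest of the section we assume that $U\ne\emptyset$, $b\ge15$, and $s\ge20$, and that the proposition holds for smaller values of $b$.

\subsection{Windows and bases}
Write $U=\{u_1<\cdots<u_m\}$. Put $u_0=i$, and $u_l=u_m$ for $l>m$. For an integer $p\ge0$ and a power of two $\rho$, the {\it window} $I(p,\rho)$ is the set of indices $(p,p+b\rho]$. A set $X\subseteq V$ is {\it heavy} for this window if $u_l\notin X$ for at most $b\rho/4$ indices $l\in I(p,\rho)$. The window is {\it concentrated} if some ball of radius $L\rho$ is heavy for it.

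Let $\sigma(p)$ be the largest power of two $\rho$ for which $I(p,\rho)$ is not concentrated, and put $\sigma(p)=1$ if there is none. If $\rho\ge s/20$, then $U\subseteq B(o,L\rho)$. So $\sigma(p)$ is well defined and $\sigma(p)\le s/20$.

\begin{lemma}[Bases]
\label{bases}
For each $p$ there is a vertex $z(p)=u_l$, with $l\in I(p,\sigma(p))$, such that the following hold for every power of two $\rho$:
\begin{itemize}
\item[(i)] if $\rho>\sigma(p)$, then $B(z(p),4L\rho)$ is heavy for $I(p,\rho)$;
\item[(ii)] if $\rho\ge\sigma(p)$ and $p'=p+b\rho$, then $d(z(p),z(p'))\le32L(\rho+\sigma(p'))$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma=\sigma(p)$. For each power of two $\rho\ge2\sigma$, choose a ball $B(z_\rho,L\rho)$ which is heavy for $I(p,\rho)$. Since $b\rho/4+b\rho/2<b\rho$, some index $l\in I(p,\rho)$ satisfies $u_l\in B(z_\rho,L\rho)\cap B(z_{2\rho},2L\rho)$. Thus $d(z_\rho,z_{2\rho})\le3L\rho$, and summation gives $d(z_{2\sigma},z_\rho)\le3L(\rho-2\sigma)$.

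At most $b\sigma/2$ indices $l\in I(p,\sigma)$ have $u_l\notin B(z_{2\sigma},2L\sigma)$. Choose any other index $l$ of this window and put $z(p)=u_l$. Then $d(z(p),z_\rho)\le3L\rho$, which proves (i).

For (ii), let $\theta=\max\{4\rho,2\sigma(p')\}$. The windows $I(p,\theta)$ and $I(p',\theta)$ have at least $3b\theta/4$ common indices. By (i), all but at most $b\theta/2$ of them satisfy $u_l\in B(z(p),4L\theta)\cap B(z(p'),4L\theta)$. Hence $d(z(p),z(p'))\le8L\theta$.
\end{proof}

\subsection{The strategy}
The play is divided into {\it phases}. A phase starts with an index $p<m$ such that the holder holds level $t=u_p$. For the first phase, $p=0$. We abbreviate $\sigma=\sigma(p)$, call $z=z(p)$ the {\it base} of the phase, and put
$$j_\rho=u_{p+b\rho},\qquad W_\rho=U\cap(t,j_\rho],\qquad \delta_\rho=d(z,R_{j_\rho}).$$
Then $|W_\rho|\le b\rho$, and $R_h\in W_\rho\cup V_t$ for all $h\in[t,j_\rho]$. Since $z\le j_\sigma$, inequality \eqref{mono} gives $\delta_\rho\le\delta_{2\rho}$ for $\rho\ge\sigma$.

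A phase has up to four stages. From Stage 1 on it has a {\it scale} $\rho\ge\sigma$, which is a power of two. The phase ends at the first moment of Stages 1--3 at which, after any update of the scale, one of the $100b+1$ cops holds level $j_\rho$. This cop becomes the holder, and $p$ is replaced by $p+b\rho$. If now $p\ge m$, we are done, because $R_j=R_{u_m}$.

\medskip\noindent
{\it Stage 0: gathering.} All cops except the holder walk to $z$ along shortest paths.

\medskip\noindent
{\it Stage 1: choosing the scale.}
Start with $\rho=\sigma$. At each moment, if some power of two $\theta>\rho$ satisfies $\delta_\theta\ge16L\theta$, replace $\rho$ by the largest such $\theta$. As $\delta_\theta\le108s$, the scale never exceeds $s/20$. After each update,
\begin{equation}\label{near}
\delta_\rho\le\delta_{2\rho}<32L\rho.
\end{equation}

We use a {\it wall team} of $b$ cops and a {\it net team} of $3b$ cops. They move only along shortest paths starting at $z$. When they receive new orders, they first walk back to $z$. Whenever the scale takes a new value $\rho$, including the initial one, the orders are as follows.
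\begin{itemize}
\item The net team occupies the posts of a $\rho$--net of $W_\rho\cap B(z,33L\rho)$. Its cops are within $33L\rho/2$ of $z$, so this takes at most $50L\rho$ rounds.
\item If $\rho>\sigma$, choose an integer $a\in(5L\rho,6L\rho]$ such that at most $b$ vertices of $W_\rho$ are at distance $a$ from $z$. The wall team occupies these vertices. Its cops are within $3L\rho$ of $z$, so this takes at most $9L\rho$ rounds.
\end{itemize}
When a scale $\rho>\sigma$ is adopted, we have $\delta_\rho\ge16L\rho$. The shadow $R_{j_\rho}$ then needs at least $10L\rho$ rounds to come within distance $a$ of $z$, so the wall is ready in time. Moreover, $R_{j_\rho}\in W_\rho$ while level $j_\rho$ is not held. Consequently, as long as Stage 1 continues,
\begin{equation}\label{far}
\delta_\rho>5L\rho\qquad\text{if }\rho>\sigma.
\end{equation}
Stage 1 ends when the scale has kept the same value $\rho$ for $50L\rho$ rounds. From then on the scale is fixed.

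\medskip\noindent
{\it Stage 2: fence and foothold.}
Let $c$ be the position of $R_{j_\rho}$ at the end of Stage 1. By \eqref{near} and Corollary \ref{fencing}, the net team fences $R_{j_\rho}$ into $B(c,3\rho)$ until the end of the phase. The same corollary shows that $\rho\ge2$, since otherwise the phase would be over. We assert that
\begin{equation}\label{light}
|W_\rho\cap B(c,45\rho)|\le\tfrac34\,b\rho.
\end{equation}
If $\rho=\sigma$, then $\sigma\ge2$, so the window $I(p,\sigma)$ is not concentrated and $B(c,L\rho)$ is not heavy for it. If $\rho>\sigma$, then by \eqref{far} the ball $B(c,L\rho)$ is disjoint from $B(z,4L\rho)$, which is heavy by Lemma \ref{bases}(i). In both cases \eqref{light} follows.

Now $12b$ of the cops waiting at $z$ walk to $c$. Together with the holder, they apply Lemma \ref{foothold} to the levels $t\le j_\rho$ and the set $W_\rho$. Afterwards the holder holds a level $h\in[t,j_\rho]$ such that, until the end of the phase,
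\begin{equation}\label{local}
R_g\in B(c,45\rho)\qquad\text{for all }g\in[h,j_\rho].
\end{equation}

\medskip\noindent
{\it Stage 3: induction.}
The $97b$ cops other than the holder and the net team walk to $c$ along shortest paths. Put
$$b'=\lfloor0.97\,b\rfloor,\qquad s'=\tfrac56\rho,\qquad U'=W_\rho\cap(h,j_\rho]\cap B(c,45\rho).$$
Since $b\ge15$, we have $0.9\,b\le b'<b$. Also $s'\ge1$ and $54s'=45\rho$, and \eqref{light} gives $|U'|\le b's'$. By \eqref{local}, the restriction of Proposition \ref{climb} is satisfied for the levels $h\le j_\rho$, the set $U'$, the vertex $c$, and the parameter $s'$. The holder and $100b'$ of the cops at $c$ follow the strategy given by the induction hypothesis. The phase therefore ends within $\frac56T\rho$ further rounds, during which these cops stay in $B(c,\Lambda\rho)$.

\subsection{Counting the rounds}
Number the phases $q=1,2,\ldots$, and let $z_q$ and $\rho_q$ be the base and the final scale of phase $q$. Put $\rho_0=s/20$ and
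$$D_q=100L(\rho_{q-1}+\rho_q).$$
Every phase but the last ends with $p<m\le bs$, and every scale is at most $s/20$. Hence
\begin{equation}\label{sums}
\sum_{q\ge1}\rho_q\le\tfrac{21}{20}s,\qquad \sum_{q\ge1}D_q\le215Ls,\qquad D_q\le10Ls.
\end{equation}
By Lemma \ref{bases}(ii), for $q\ge2$ we have
\begin{equation}\label{step}
d(z_{q-1},z_q)\le32L(\rho_{q-1}+\rho_q)\le D_q.
\end{equation}

\begin{lemma}[Positions of the cops]
\label{positions}
During Stages 1 and 2 of phase $q$, all cops are in $B(z_q,D_q)$. During Stage 3 they are in $B(z_q,2D_q+\Lambda\rho_q)$.
\end{lemma}

\begin{proof}
In Stages 1 and 2, the cops who gathered at $z_q$ stay within $33L\rho_q$ of it. For those who apply Lemma \ref{foothold}, this follows from $d(z_q,c)<32L\rho_q$ and the bound of $96\rho_q$ rounds.

The remaining cop follows $R_t$. If $q=1$, then $d(z_1,R_t)\le108s=2L\rho_0$. If $q\ge2$, then $z_{q-1}\in V_t$. At the current scale $\rho$ we have $\delta_\rho\le33L\rho_q$, by \eqref{near} in Stage 1 and by the fence in Stage 2. So \eqref{mono} and \eqref{step} give
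$$d(z_q,R_t)\le d(z_q,z_{q-1})+d(z_{q-1},R_{j_\rho})\le2d(z_q,z_{q-1})+33L\rho_q\le D_q-1.$$
This proves the first assertion.

At the start of Stage 3, all cops are therefore within $D_q+32L\rho_q$ of $c$. Those who walk to $c$ stay within $D_q+64L\rho_q\le2D_q$ of $z_q$. So do the net team and, by \eqref{local}, the holder. After this walk, the cops used for the induction stay in $B(c,\Lambda\rho_q)$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{climb}]
By Lemma \ref{positions} and \eqref{step}, at the start of a phase $q\ge2$ every cop is within
$$2D_{q-1}+\Lambda\rho_{q-1}+D_q$$
of $z_q$. This also bounds the duration of Stage 0. In the first phase, Stage 0 takes at most $54s\le D_1$ rounds.

Stage 1 takes at most $50L(\rho_q+\rho_q/2+\cdots)=100L\rho_q$ rounds. Stage 2 takes at most $32L\rho_q+96\rho_q$ rounds, and the walk to $c$ in Stage 3 at most $D_q+32L\rho_q$. These three quantities sum to at most $3D_q$. Adding the time spent on the induction and using \eqref{sums}, we find that the total number of rounds is at most
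$$\sum_{q\ge1}\Bigl(6D_q+\Lambda\rho_q+\tfrac56T\rho_q\Bigr)\le1290Ls+34Ls+\tfrac78Ts\le Ts.$$

Finally, the holder is always within $54s+1$ of $o$. By the bounds above, every other cop is always within $30Ls+\Lambda s/20$ of the current base, which lies in $B(o,54s)$. Since $30L+\Lambda/20+54\le\Lambda$, all cops stay in $B(o,\Lambda s)$.
\end{proof}

\section{Capture time and throttling}
\label{main}

Proposition \ref{climb} requires the cops to start near the shadows, whereas $G$ may have large diameter. We therefore spread the cops over $G$ in advance. Wherever the robber is, enough of them will be nearby.

\begin{theorem}[Capture time under folds]
\label{folds}
Let $G$ be a connected graph with $n$ vertices which can be reduced to $H$ by a sequence of folds. Then, for $\ell\ge1$ and $1\le k\le n$,
$$\capt_{\ell+k}(G)\le\capt_\ell(H)+10^{10}\,n/k.$$
\end{theorem}

\begin{proof}
We may assume that $\capt_\ell(H)$ is finite. The first $\ell$ cops play on $H$ against the shadow $R_{n_0}$, while the other $k$ cops wait. After at most $\capt_\ell(H)$ rounds, one cop holds level $n_0$.

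If $k<612$, apply Lemma \ref{two} with $U=(n_0,n]$. The robber is caught within $5n$ further rounds, which is enough.

Suppose that $k\ge612$. Choose a power of two $\rho$ with $306n/k\le\rho<612n/k$. Then $2\le\rho\le n$. A $\rho$--net of $V$ has at most $k/102$ posts, and every vertex is assigned to a post. At the start of the game we place $102$ of the waiting cops on each post.

Once level $n_0$ is held, let $c$ be the position of the robber. By Lemma \ref{fence}, one cop from each post suffices to keep him in $B(c,3\rho)$ until level $n$ is held. Let $b$ be the number of posts in $B(c,46\rho)$. Every vertex of $B(c,45\rho)$ is assigned to one of them, so $b\ge1$ and
$$|B(c,45\rho)|\le b\rho.$$
The $101b$ unused cops on these posts reach $c$ within $46\rho$ rounds.

Apply Lemma \ref{foothold} with $t=n_0$, $j=n$, and $W=(n_0,n]$. Within $96\rho$ rounds the holder holds a level $h$ such that $R_g\in B(c,45\rho)$ for all $g\in[h,n]$. Within another $96\rho$ rounds, at least $100b$ other cops are at $c$. Now apply Proposition \ref{climb} to the levels $h\le n$, with $o=c$, $s=\rho$, and $U=(h,n]\cap B(c,45\rho)$. Level $n$ is held within $T\rho$ rounds, and the robber is caught in the next round. The time spent after level $n_0$ was reached is at most $(T+239)\rho\le10^{10}\,n/k$.
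\end{proof}

\begin{proof}[Proof of Theorem C]
The first assertion is Theorem \ref{folds}. For the second, choose $\ell$ with $\ell+\capt_\ell(H)=\thc(H)$ and take $k=\lceil\sqrt n\,\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem A]
A cop-win graph is dismantlable, so it folds onto a single vertex $H$, and $\capt_1(H)=0$. For $k\ge2$, Theorem \ref{folds} gives
$$\capt_k(G)\le10^{10}\,n/(k-1)\le2\cdot10^{10}\,n/k.$$
For $k=1$ we recall the classical argument. A cop who holds level $j-1$ moves onto $R_{j-1}$, which equals $R_j$ or dominates it in $G[V_j]$. He thus holds level $j$ at the next moment, and $\capt_1(G)\le n$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The upper bound is Theorem A with $k=\lceil\sqrt n\,\rceil$. The lower bound is attained by the path $P_n$; cf.\ \cite{Br}. Indeed, $k$ balls of radius $r$ cover at most $k(2r+1)$ vertices of $P_n$. Hence $\capt_k(P_n)\ge(n-k)/(2k)$, and $\thc(P_n)\ge\sqrt{2n}-\frac12$.
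\end{proof}

\section{Remarks}

\begin{remark}
The estimate for paths shows that Theorem A is sharp up to a constant factor for all $k\le n/2$. We have not tried to optimize our constant, and it is certainly far too large. It would be interesting to find the best constant in Theorem B.
\end{remark}

\begin{remark}
Since we allow folds between non-adjacent vertices, Theorem C gives the bound $O(n/k)$, for $k\ge2$, also for many graphs which are not cop-win. For example, it applies to every connected bipartite graph that can be reduced to an edge by repeatedly deleting a vertex whose open neighborhood is contained in that of another vertex.
\end{remark}

\begin{remark}
The graphs with throttling number $\Omega(n^{2/3})$ in \cite{Bo} have unbounded cop number. We do not know whether $\thc(G)=O(\sqrt n)$ holds for all connected graphs of cop number two. Our proof needs a chain of retractions, and such graphs need not have one.
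\end{remark}

\end{document}
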